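\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\Gamma}
\newcommand{\Sy}{\mathfrak S}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}

\title{Universality for K\"ahler subgroups of direct products of surface groups}
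\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delzant and Gromov asked which subgroups of direct products of surface groups are K\"ahler. We show that every algebraic surface over $\Qb$ is encoded in an instance of this question. To such a surface $X$ we associate a finitely presented coabelian subdirect product $G_X$ of surface groups with two properties: the group $G_X\times\pi_1(X)$ is projective, and every compact K\"ahler manifold with fundamental group $G_X$ maps onto a Galois conjugate of $X$.

If $X$ is defined over $\QQ$ and its finite covers have vanishing first Betti number, then $G_X$ is K\"ahler if and only if $\pi_1(X)$ is finite. Hence an algorithmic answer to Delzant and Gromov's question would decide which smooth projective varieties over $\QQ$ are simply connected. We also obtain a coabelian subdirect product which is not K\"ahler, but is a direct factor of a K\"ahler group with the same finite quotients and the same linear representations.
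\end{abstract}

\maketitle

\section{Introduction}

The fundamental groups of compact K\"ahler manifolds are called \textit{K\"ahler groups}, and those of smooth complex projective varieties are called \textit{projective}. Serre's problem of characterising them is open (see \cite{ABCKT} for background), and much of the progress on it has come from solving it within particular classes of groups.

One such class was singled out by Delzant and Gromov \cite{DG}, whose work on cuts produces homomorphisms from K\"ahler groups to direct products of \textit{surface groups}, that is, fundamental groups of closed Riemann surfaces of genus at least two. They asked which subgroups of these products are K\"ahler. The question looks tractable, because the finitely presented subgroups are well understood by the work of Bridson, Howie, Miller and Short \cite{BHMS}.

The first non-trivial examples are due to Dimca, Papadima and Suciu \cite{DPS}. Llosa Isenrich \cite{Llo1} constructed examples with all possible finiteness properties, and showed that strong enough finiteness properties force a K\"ahler subdirect product to be virtually the kernel of a homomorphism induced by a holomorphic map to a torus. In \cite{Llo2} he answered the question, up to finite index, for products of three surface groups, and also for kernels of homomorphisms to $\ZZ^3$. In these results the obstructions come from the Hodge structure on the first cohomology of finite index subgroups. One might hope that a general answer has a similar form, at least for kernels of homomorphisms to abelian groups.

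We show that it does not. A subgroup of $\G_1\times\dots\times\G_r$ is \textit{subdirect} if it projects onto each factor, \textit{full} if it meets each factor non-trivially, and \textit{coabelian} if it is the kernel of an epimorphism onto a free abelian group. A \textit{Galois conjugate} of a complex variety $X$ is its base change $X^\sigma$ along some $\sigma\in\Aut(\CC)$.

\begin{theorem}\label{thmMain}
Let $X$ be a smooth connected projective surface defined over $\Qb\subset\CC$. There is a finitely presented coabelian full subdirect product $G_X$ of surface groups with the following properties:
\begin{enumerate}
\item $G_X\times\pi_1(X)$ is a projective group;
\item every compact K\"ahler manifold with fundamental group $G_X$ admits a surjective holomorphic map onto a Galois conjugate of $X$.
\end{enumerate}
An epimorphism from a direct product of surface groups onto a free abelian group with kernel $G_X$ can be computed from equations for $X$.
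\end{theorem}

There is no hypothesis on the geometry of $X$. If $X$ is simply connected, for instance a K3 surface, then $G_X$ is a K\"ahler group all of whose realisations dominate a conjugate of $X$. In general $\pi_1(X)$, which may be any projective group, becomes the obstruction to realising $G_X$.

\begin{theorem}\label{thmFinite}
Let $X$ be as in Theorem \ref{thmMain} and defined over $\QQ$. If $\pi_1(X)$ is finite, then $G_X$ is K\"ahler. If $G_X$ is K\"ahler, then $\pi_1(X)$ is finite or has a finite index subgroup with infinite abelianisation.

In particular, if all finite covers of $X$ have vanishing first Betti number, then $G_X$ is K\"ahler if and only if $\pi_1(X)$ is finite.
\end{theorem}

\begin{corollary}\label{corDecide}
Suppose that there is an algorithm which decides whether a finitely presented coabelian full subdirect product of surface groups is K\"ahler. Then there is an algorithm which decides whether a smooth projective variety over $\QQ$ has simply connected complex points.
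\end{corollary}

Hu and Wu \cite{HW} recently constructed infinite projective groups without non-trivial finite quotients. Applying Theorem \ref{thmFinite} to their surfaces gives:

\begin{corollary}\label{corInvisible}
There is a finitely presented coabelian full subdirect product $G$ of surface groups which is not K\"ahler, and a group $P$ without non-trivial finite quotients, such that $G\times P$ is projective. The projection $G\times P\to G$ is an isomorphism on profinite completions, and every finite-dimensional linear representation of $G\times P$, over any field, factors through it.
\end{corollary}

Thus the K\"ahler subdirect products are not characterised by conditions on finite quotients and linear representations, nor by any conditions that pass from a K\"ahler group to its direct factors. For lattices, failure of profinite invariance of the K\"ahler property is due to Du, Hao and Zhu \cite{DHZ}.

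We do not obtain a classification, and we do not prove that Delzant and Gromov's problem is undecidable: Corollary \ref{corDecide} is a reduction. The number of factors of $G_X$ grows with $X$, so the results do not bear on products with few factors.

The proof has three parts. We first show that the variety of ordered divisors in a sufficiently ample linear system on a curve has a coabelian subdirect product as its fundamental group (Theorem \ref{thmOrdered}). Here the system may be very special. Such varieties are Galois closures, and we build on the group theory developed for Galois closures of generic projections by Rowen, Teicher and Vishne \cite{RTV} and Liedtke \cite{Lie}. Second, we realise a cover of $X$ as a family of special line bundles on a curve $C$ which is singled out by linear relations between holomorphic one-forms (Proposition \ref{propBN}). This combines Mukai's equivalence \cite{Muk} with Reider's method \cite{Rei}, in the form that Lazarsfeld \cite{Laz} and Smith and Vogt \cite{SV} apply to curves on surfaces. Third, we show that further linear relations determine the complex structure of $C$ up to Galois conjugation (Proposition \ref{propRigid}).

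The idea of using surface group quotients to impose geometry on a variety appears in \cite{BCG} and \cite{vDdB}. Theorem \ref{thmMain} is in the spirit of the universality theorems of Kapovich and Millson \cite{KM} and Vakil \cite{Vak}.

\begin{notation*}
Curves are smooth, connected and projective. Homology has integer coefficients. We write $\HH$ for the upper half plane, $\Sy_d$ for the symmetric group, and $K(\G,d)$ for the kernel of the sum map $\G^d\to H_1(\G)$. A line bundle is \textit{$7$-very ample} if every subscheme of length $8$ imposes independent conditions on its sections.
\end{notation*}

\subsection*{Structure:}
Sections \ref{secOrdered}, \ref{secBN} and \ref{secRigid} contain the three parts above and are independent of each other. In Section \ref{secGroups} we define $G_X$ and prove Theorem \ref{thmMain}. In Section \ref{secCons} we deduce the remaining results.

\section{A construction from ordered linear systems}\label{secOrdered}

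Let $C$ be a curve of genus at least two, let $\G=\pi_1(C)$, and let $L$ be a line bundle of degree $d$ on $C$. For a linear system $P\subset|L|$ we put
\[
Z(P)=P\times_{\Sym^dC}C^d=\{(x_1,\dots,x_d)\mid x_1+\dots+x_d\in P\}.
\]
It is finite and flat over $P$, and $\Sy_d$ acts on it with quotient $P$.

\begin{theorem}\label{thmOrdered}
If $L$ is $7$-very ample, then $Z(|L|)$ is irreducible, and for every resolution $Z'\to Z(|L|)$ the homomorphism $\pi_1(Z')\to\G^d$ is an isomorphism onto $K(\G,d)$.
\end{theorem}

We will use the following two results.

\begin{lemma}[{Nori \cite[Lemma 1.5]{Nor}}]\label{lemNori}
Let $f:M\to N$ be a dominant morphism of smooth connected varieties with connected general fibre $F$. Assume that, outside a subset of codimension two in $N$, every fibre contains a point at which $f$ is smooth. Then $\pi_1(F)\to\pi_1(M)\to\pi_1(N)\to1$ is exact.
\end{lemma}

For an element $a$ of a group, let $a_i$ be the tuple with entry $a$ in position $i$ and $1$ elsewhere.

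\begin{theorem}[{\cite[Theorem 5.7]{RTV}}]\label{thmRTV}
Let $F$ be a free group of finite rank and let $d\geq5$. Then $K(F,d)$ is generated by the elements $a_{ij}=a_ia_j^{-1}$, for $a$ in a basis of $F$, with defining relations
\[
a_{ii}=1,\qquad a_{ij}a_{jk}=a_{jk}a_{ij}=a_{ik},\qquad [a_{ij},b_{kl}]=1\ \text{ for distinct }i,j,k,l.
\]
\end{theorem}

From now on $L$ is $7$-very ample, $P\subset|L|$ is a general linear system of dimension three, and $Z=Z(P)$.

\begin{lemma}\label{lemWeb}
The variety $Z(|L|)$ is irreducible, and $Z$ is a smooth connected subvariety of its smooth locus. The projection $q=(x_1,x_2):Z\to C\times C$ satisfies the hypotheses of Lemma \ref{lemNori}.
\end{lemma}

\begin{proof}
A general pencil in a very ample system is base point free and simply branched. Its monodromy group is transitive and generated by transpositions, so it is the full symmetric group. Hence $Z(|L|)$ and $Z$ are irreducible.

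For $D\in|L|$ put $D'=D-D_{\rm red}$. The tangent space of $\Sym^dC$ at $D$ is $H^0(L|_D)$. At an ordering of $D$, the image of the differential of $C^d\to\Sym^dC$ consists of the sections vanishing on $D'$. So $|L|$ is transverse to this map at $D$ whenever $H^0(L)\to H^0(L|_{D'})$ is onto, in particular if $\deg D'\leq3$.

If $\deg D'\geq4$, then $D$ contains a divisor $\sum_{i=1}^s(m_i+1)p_i$ with $m_i\geq1$ and $\sum m_i=4$. Such a divisor depends on $s\leq4$ parameters and imposes $4+s\leq 8$ independent conditions. Thus these $D$ form a set of codimension at least four, which $P$ avoids. Smoothness of $Z$ now follows from Bertini's theorem.

The system $P$ is very ample. Hence the residual pencils $P(-x-y)\subset|L(-x-y)|$ form a $\PP^1$-bundle $B$ over $C\times C$, and $Z=B\times_{\Sym^{d-2}C}C^{d-2}$. For general $(x,y)$ the residual pencil is a general pencil in a very ample system, so the fibre of $q$ is connected. The map $q$ is smooth at all points where the residual divisor is reduced. By Bertini's theorem such a point exists in the fibre over $(x,y)$ unless the base locus of $P(-x-y)$ contains a divisor $2z$. In that case $x+y+2z$ imposes only two conditions on $P$. For general $P$ this is a condition of codimension four on $\Sym^4C$, so it holds for only finitely many divisors.
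\end{proof}

Let $\widetilde Z$ be the universal cover of $Z$, and let $\Pi$ be the group of all lifts to $\widetilde Z$ of elements of $\Sy_d$. A lift $\widetilde Z\to\HH^d$ of the inclusion is equivariant for a homomorphism $\rho:\Pi\to\G^d\rtimes\Sy_d$, and $\pi_1(Z)=\rho^{-1}(\G^d)$. A \textit{reflection} in a group of the form $\G^d\rtimes\Sy_d$ is a conjugate
\[
r_{ij}(\gamma)=\gamma_i\,(ij)\,\gamma_i^{-1}=\gamma_i\gamma_j^{-1}\,(ij)
\]
of a transposition. All reflections lie in $K(\G,d)\rtimes\Sy_d$ and are conjugate in that group.

\begin{lemma}\label{lemLift}
Every reflection $r$ has exactly one preimage $\mu(r)\in\Pi$ which has a fixed point in $\widetilde Z$. The elements $\mu(r)$ generate $\Pi$.
\end{lemma}

\begin{proof}
We may assume $r=r_{12}(\gamma)$. Let $M\subset\widetilde Z$ be the preimage of its fixed set $\{z_1=\gamma z_2\}$. We claim that $M$ is non-empty and connected.

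Let $\widehat q:\widehat Z\to\HH^2$ be the pull-back of $q$ to the universal cover of $C\times C$. It is proper and surjective, and all its fibres are connected, because the general fibre is connected and the base is smooth. By Lemmas \ref{lemNori} and \ref{lemWeb}, $\widehat Z$ is connected and the fundamental group of a general fibre surjects onto $\pi_1(\widehat Z)$. The same holds for every fibre, since each fibre is a deformation retract of a neighbourhood that contains general fibres. Hence $\widehat q^{-1}\{z_1=\gamma z_2\}$ is connected and its fundamental group surjects onto $\pi_1(\widehat Z)$. This proves the claim.

The image in $Z$ of a point $z\in M$ is fixed by $(12)$, so exactly one lift of $(12)$ fixes $z$. This lift depends locally constantly on $z$, and is therefore a single element $\mu(r)$. We have $\rho(\mu(r))=r$ because $\G^d$ acts freely on $\HH^d$. Conversely, any fixed point of a preimage of $r$ lies in $M$. This gives uniqueness.

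The quotient $\widetilde Z/\Pi=P$ is simply connected, so $\Pi$ is generated by point stabilisers \cite{Arm}. The stabiliser of a point of $\widetilde Z$ is isomorphic to the stabiliser in $\Sy_d$ of its image in $Z$, which is generated by transpositions. The corresponding lifts have a fixed point and map to reflections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmOrdered}]
By uniqueness in Lemma \ref{lemLift}, we have
\begin{equation}\label{eqnConj}
\mu(r)^2=1,\qquad g\,\mu(r)\,g^{-1}=\mu\big(\rho(g)\,r\,\rho(g)^{-1}\big)\quad\text{for all }g\in\Pi.
\end{equation}
Choose a general point $p\in C$. Then $F=\pi_1(C\setminus\{p\})$ is free, and $\G=F/R$, where $R$ is normally generated by a loop $\partial\in[F,F]$ around $p$. For a reflection $r$ in $F^d\rtimes\Sy_d$ we write $\mu(r)$ for the lift of its image.

Let $a$ be a basis element of $F$. The reflections $(12),\dots,(d-1\ d)$ and $r_{1d}(a)$ are Coxeter generators of the affine Weyl group $K(\langle a\rangle,d)\rtimes\Sy_d$. Any two of them satisfy $rr'r=r'$ or $rr'r=r'rr'$. By \eqref{eqnConj} their lifts satisfy the same relations. So we obtain a homomorphism from this affine Weyl group to $\Pi$, which sends every reflection $r$ to $\mu(r)$. The image of $a_{ij}$ is $\mu(r_{ij}(a))\mu((ij))$.

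These images satisfy the first two families of relations in Theorem \ref{thmRTV}, and $\Sy_d$ permutes their indices. By \eqref{eqnConj} they also satisfy the third family. We obtain a homomorphism
\[
\psi:K(F,d)\rtimes\Sy_d\to\Pi
\]
such that $\rho\psi$ is reduction modulo $R^d$. Since all reflections are conjugate, $\psi(r)=\mu(r)$ for every reflection $r$. Hence $\psi$ is onto.

Next we show that $\psi(R^d)=1$. Let $\ell\subset P$ be a general pencil, let $D_1,\dots,D_b$ be its non-reduced members, and let $D_0$ be the member through $p$, which is reduced. Put $\ell^\circ=\ell\setminus\{D_0,\dots,D_b\}$ and choose loops $\nu_k$ around the $D_k$ with $\nu_0\cdots\nu_b=1$. The $\Sy_d$-cover of $\ell^\circ$ lies both in $Z$ and in $(C\setminus\{p\})^d$. This gives monodromy homomorphisms
\[
\theta':\pi_1(\ell^\circ)\to\Pi,\qquad\theta:\pi_1(\ell^\circ)\to F^d\rtimes\Sy_d,
\]
and for compatible base points $\rho\theta'$ is the reduction of $\theta$.

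For $k\geq1$, the element $\theta(\nu_k)$ is a reflection and $\theta'(\nu_k)$ has a fixed point. So $\theta'(\nu_k)=\psi\theta(\nu_k)$. It follows that $\psi\theta(\nu_0)=\theta'(\nu_0)=1$. On the other hand, $\theta(\nu_0)$ has a conjugate of $\partial^{\pm1}$ in one position and $1$ in all others. Since $K(F,d)$ projects onto each factor, the normal closure of this element is $R^d$. Thus $\psi(R^d)=1$, and $\rho$ is an isomorphism onto $K(\G,d)\rtimes\Sy_d$. In particular $\pi_1(Z)\cong K(\G,d)$.

Finally, $\pi_1(Z')$ does not depend on the resolution, so we may assume that $Z'\to Z(|L|)$ is an isomorphism over the smooth locus. Then $Z\subset Z'$. Let $\Delta\subset|L|$ be the set of non-reduced divisors. By Zariski's theorem, $\pi_1(P\setminus\Delta)\to\pi_1(|L|\setminus\Delta)$ is onto. Passing to the $\Sy_d$-covers, we see that $\pi_1(Z)\to\pi_1(Z')$ is onto. Its composition with $\pi_1(Z')\to\G^d$ is injective with image $K(\G,d)$, and the theorem follows.
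\end{proof}

We shall apply the theorem in families.

\begin{corollary}\label{corFamily}
Let $M$ be a smooth connected projective variety and let $\lambda:M\to\Pic^d(C)$ be a morphism whose values are $7$-very ample and all have the same number of sections. Then there is a smooth connected projective variety $M'$ with a morphism to $M\times C^d$ which induces an isomorphism
\[
\pi_1(M')\cong\big\{(m,\gamma^1,\dots,\gamma^d)\in\pi_1(M)\times\G^d\ \big|\ [\gamma^1]+\dots+[\gamma^d]=\lambda_*(m)\text{ in }H_1(C)\big\}.
\]
\end{corollary}

\begin{proof}
The systems $|\lambda(x)|$ form a projective bundle over $M$. Its fibre product with $C^d$ over $\Sym^dC$ is irreducible. Let $M'$ be a resolution which is an isomorphism over the smooth locus. The general fibre of $M'\to M$ is a resolution of $Z(|\lambda(x)|)$. Every fibre contains an ordering of a reduced divisor, and the map is smooth there. By Lemma \ref{lemNori} and Theorem \ref{thmOrdered}, the sequence $K(\G,d)\to\pi_1(M')\to\pi_1(M)\to1$ is exact. The group $\pi_1(M')$ maps to the displayed group, which is an extension of $\pi_1(M)$ by $K(\G,d)$, and this map is the identity on both ends. So it is an isomorphism.
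\end{proof}

\section{Surfaces as families of special divisors}\label{secBN}

We identify holomorphic one-forms on a curve with those on its Jacobian $J(C)$. The \textit{degree} of an abelian subvariety of $J(C)$ is taken with respect to the principal polarisation.

\begin{proposition}\label{propBN}
Let $X$ be a smooth connected projective surface over $\Qb$. There exist, over $\Qb$, a curve $C$ of genus greater than $10$, an abelian subvariety $A\subset J(C)$ of dimension five, a smooth connected projective surface $T\subset\Pic^d(C)$ contained in a translate of $A$, and a surjective morphism $T\to X$, with the following properties:
\begin{enumerate}
\item the induced map $\pi_1(T)\to\pi_1(X)\times H_1(A)$ is an isomorphism;
\item the line bundles in $T$ are $7$-very ample and all have the same number of sections;
\item if $v_1,\dots,v_d$ are non-zero tangent vectors at distinct complex points $x_1,\dots,x_d$ of $C$, and $\sum_k\omega(v_k)=0$ for every holomorphic one-form $\omega$ vanishing on $A$, then $\OO(x_1+\dots+x_d)\in T$;
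\item no other complex abelian subvariety of $J(C)$ has the same dimension and degree as $A$.
\end{enumerate}
\end{proposition}

We will twice use the following observation. If $M$ and $N$ are smooth projective and $\dim N\geq5$, then a general complete intersection surface of very ample divisors in $M\times N$ is embedded by the projection to $N$. Indeed, the subschemes of length two contracted by the projection form a family of dimension $2\dim M+\dim N$, and containing one of them imposes $2(\dim M+\dim N-2)$ conditions.

\begin{lemma}\label{lemJump}
Let $T$ be a smooth projective surface in an abelian variety $A$, both over $\Qb$. There is a smooth projective surface $\Sigma$ over $\Qb$ with $H_1(\Sigma)$ torsion-free and $\Pic^0(\Sigma)=A$, and a line bundle $L$ on $\Sigma$, whose twists $L_t$ by points $t\in A$ satisfy the following. If $t\notin T$, then $H^0(L_t)=0$. If $t\in T$, then $L_t$ is $7$-very ample and $h^0(L_t)$ is independent of $t$.
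\end{lemma}

\begin{proof}
Choose a line bundle $\mathcal M$ on $T$ all of whose twists by $\Pic^0(A)$ are globally generated and have no higher cohomology. Its Fourier--Mukai transform is a vector bundle $\mathcal F$ on the dual variety $\widehat A$, whose fibres are the spaces of sections of these twists. The transform of the skyscraper sheaf $\OO_t$ is the line bundle $\mathcal P_t\in\Pic^0(\widehat A)=A$. Since the transform is an equivalence of derived categories \cite{Muk},
\[
\Hom(\mathcal F,\mathcal P_t)=\Hom(\mathcal M,\OO_t).
\]
This space is zero for $t\notin T$. For $t\in T$ it is spanned by evaluation at $t$, which is a surjection $\mathcal F\to\mathcal P_t$.

Let $V_0\to\widehat A$ be the bundle of lines in $\mathcal F^{\oplus5}$. The sections of $\OO(1)\otimes\mathcal P_t$ on $V_0$ form the space $\Hom(\mathcal F,\mathcal P_t)^5$. For $t\in T$ their base locus has codimension at least five. So the union $B$ of these base loci has codimension at least three. Put
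\[
V=V_0\times\PP^5,\qquad L_t=(\OO(1)\otimes\mathcal P_t)\boxtimes\OO(7).
\]
Let $\Sigma\subset V$ be a general complete intersection surface of divisors in a very ample class $H_0$ with $H_0-L_0$ ample. It avoids $B\times\PP^5$ and embeds in $\PP^5$. Hence for $t\in T$ the restriction of $L_t$ is the product of a globally generated bundle and a $7$-very ample one, and so is $7$-very ample. By the Lefschetz theorem, $\pi_1(\Sigma)=\pi_1(\widehat A)$ and $\Pic^0(\Sigma)=A$. By Kodaira vanishing, $H^i(V,L_t-jH_0)=0$ for $i<\dim V$ and $j\geq1$. The Koszul complex then gives $H^0(\Sigma,L_t)=H^0(V,L_t)$ for all $t\in A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propBN}]
Let $A$ be any abelian variety of dimension five over $\Qb$, and let $T\subset X\times A$ be a general complete intersection surface of very ample divisors. It embeds in $A$, maps onto $X$, and satisfies (1) by the Lefschetz theorem. Let $\Sigma$ and $L$ be given by Lemma \ref{lemJump}.

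As $H$ ranges over a compact neighbourhood in the ample cone of $\Sigma$, only finitely many numerical classes of effective divisors $E$ satisfy $E\cdot H\leq L\cdot H$. Avoiding finitely many hyperplanes and rescaling, we find a very ample $H$ such that every effective $E$ with $E\cdot H=L\cdot H$ is numerically equivalent to $L$. Since $H^2(\Sigma,\ZZ)$ is torsion-free, such an $E$ belongs to some $|L_t|$, and then $t\in T$. Writing $\ell=L\cdot H$, we have shown that
\begin{equation}\label{eqnDegree}
E\geq0\ \text{ and }\ E\cdot H=\ell\quad\Longrightarrow\quad E\in|L_t|\text{ for some }t\in T.
\end{equation}

Choose $k>4\ell^2$ so large that $kH-L$ is ample and the smooth members $C$ of $|kH|$ have genus greater than $10$. Put $d=k\ell$. Since $H_1(C)\to H_1(\Sigma)$ is onto, restriction embeds $A$ in $J(C)$, and $t\mapsto L_t|_C$ embeds $T$ in $\Pic^d(C)$. Kodaira vanishing gives $H^0(\Sigma,L_t)=H^0(C,L_t)$, which proves (2).

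We prove (3). Let $D=x_1+\dots+x_d$. The exact sequence
\[
H^0(K_\Sigma+C)\to H^0(K_C)\to H^1(K_\Sigma)=H^1(\OO_\Sigma)^*
\]
shows that the residues of sections of $K_\Sigma+C$ vanish on $A$. By the hypothesis in (3), a section of $K_\Sigma+C$ which vanishes at all but one of the $x_i$ therefore vanishes at all of them. This is the Cayley--Bacharach condition. By \cite[Theorem 5.1.1]{HL} it yields a vector bundle $\mathcal E$ and an extension
\[
0\to\OO_\Sigma\to\mathcal E\to I_D(C)\to0.
\]
We have $c_1(\mathcal E)^2=k^2H^2>4d=4c_2(\mathcal E)$. By Bogomolov's inequality \cite[Theorem 3.4.1]{HL}, $\mathcal E$ contains a saturated invertible subsheaf $N$ with $2N\cdot H>C\cdot H$. It has no non-zero map to $\OO_\Sigma$, so it maps non-trivially to $I_D(C)$. Thus there is an effective divisor $E\sim C-N$ through the points of $D$. Saturation gives $d=c_2(\mathcal E)\geq(C-E)\cdot E$.

Put $e=E\cdot H$, so that $e<kH^2/2$. The Hodge index theorem gives
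\[
ke=C\cdot E\leq d+E^2\leq k\ell+\frac{e^2}{H^2}.
\]
The last term is at most $ke/2$, so $e\leq2\ell$. Substituting again, $e\leq\ell+4\ell^2/k<\ell+1$, and hence $e\leq\ell$. The curve $C$ is not a component of $E$, because $e<C\cdot H$. Therefore $d\leq C\cdot E=ke\leq d$. It follows that $e=\ell$ and $E|_C=D$, and \eqref{eqnDegree} proves (3).

It remains to choose $C$ so that (4) holds. For very general $C\in|kH|$ the abelian variety $J(C)/A$ is simple \cite{CvdG}. Its dimension exceeds five, so $A$ is then the only abelian subvariety of dimension five. Subvarieties of fixed degree form a bounded family, so (4) is a constructible condition on $C$, defined over $\Qb$. It therefore holds for some $C$ over $\Qb$.
\end{proof}

Properties (3) and (4) are algebraic. Hence they also hold for $(C^\sigma,A^\sigma,T^\sigma)$, for every $\sigma\in\Aut(\CC)$.

\section{Linear conditions that determine a curve}\label{secRigid}

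\begin{definition}
A \textit{diagram of curves} is a finite connected directed graph without loops, together with a curve $C_v$ of genus at least two for every vertex $v$, and a non-constant morphism $u_e:C_v\to C_w$ for every edge $e$ from $v$ to $w$. Multiple edges are allowed.

A \textit{realisation} of the diagram is a family of curves $S_v$, with identifications $H_1(S_v)=H_1(C_v)$ preserving the intersection forms, such that every $(u_e)_*$ is a morphism of Hodge structures $H_1(S_v)\to H_1(S_w)$.
\end{definition}

\begin{proposition}\label{propRigid}
Let $C$ be a curve of genus $g\geq3$ over $\Qb$. There is a diagram of curves with a vertex $v_0$ such that $C_{v_0}=C$ and such that, in every realisation, $S_{v_0}$ is isomorphic to a Galois conjugate of $C$.
\end{proposition}

We will recover $C$ from the branch points of two maps to $\PP^1$, the branch points from equalities of cross-ratios, and those equalities from Torelli's theorem. Put $n=4g$ and $b=2g-2+2n$. A map to $\PP^1$ is \textit{simple} if over each branch point there is exactly one ramification point, of index two.

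\begin{lemma}\label{lemTwoMaps}
There are simple maps $f_1,f_2:C\to\PP^1$ of degree $n$, with branch sets $\beta_1,\beta_2\subset\PP^1(\Qb)$, such that every curve admitting simple maps of degree $n$ with branch sets $\beta_1$ and $\beta_2$ is isomorphic to $C$.
\end{lemma}

\begin{proof}
The Hurwitz space of simple maps of degree $n$ and genus $g$ is finite and \'etale over the space of $b$-element subsets of $\PP^1$. For a curve $C'$ of genus $g$, let $\mathcal B(C')$ be the set of branch sets of simple maps of degree $n$ with source $C'$.

Consider such a map $f$, with branch set $\beta$, and let $r_p$ be the ramification point over $p\in\beta$. The Kodaira--Spencer map $\bigoplus_{p\in\beta}T_p\PP^1\to H^1(T_{C'})$ is the connecting map of
\[
0\to T_{C'}\to f^*T_{\PP^1}\to N_f\to0.
\]
Its Serre dual is the evaluation map
\[
H^0(2K_{C'})\to\bigoplus_{p\in\beta}(2K_{C'})|_{r_p}\cong\bigoplus_{p\in\beta}T_p^*\PP^1,
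\]
which is injective since $b>4g-4$. Hence $\mathcal B(C')$ is an immersed submanifold of codimension $3g-3$, whose conormal space is the image of this evaluation map.

Suppose that $\mathcal B(C)$ and $\mathcal B(C')$ share an irreducible component. At a general point of it the conormal spaces agree. This gives an isomorphism $H^0(2K_C)\cong H^0(2K_{C'})$ under which the two bicanonical curves have $b>8g-8$ points in common. They have degree $4g-4$, so every quadric containing one of them contains the other. Since $4g-4\geq2g+2$, they are cut out by quadrics. Thus $C\cong C'$.

Now choose any $\beta_1\in\mathcal B(C)$ with algebraic coordinates. Only finitely many curves $C'$ satisfy $\beta_1\in\mathcal B(C')$. Choose $\beta_2\in\mathcal B(C)$, with algebraic coordinates, outside $\mathcal B(C')$ for all those $C'$ that are not isomorphic to $C$.
\end{proof}

The next lemma is a version of von Staudt's construction.

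\begin{lemma}\label{lemStaudt}
There is a finite set $\beta\subset\PP^1(\Qb)$ containing $\beta_1\cup\beta_2\cup\{0,1,\infty\}$ with the following property. Let $\phi:\beta\to\PP^1(\CC)$ be injective and fix $0,1,\infty$. Assume that whenever two ordered quadruples of distinct points of $\beta$ have the same cross-ratio, so do their images. Then $\phi$ agrees on $\beta_1\cup\beta_2$ with some $\sigma\in\Aut(\CC)$.
\end{lemma}

\begin{proof}
The ring $R$ generated by the finite points of $\beta_1\cup\beta_2$ is finitely presented. Let $\beta'\subset R$ consist of $0$, $\pm1$, these generators, and all intermediate results in the evaluation of a finite set of defining polynomials. A map $\beta'\to\CC$ which fixes $0$ and $1$, and respects all relations $x+y=z$ and $xy=z$ in $\beta'$, agrees on the generators with a ring homomorphism $R\to\CC$. Such a homomorphism is injective, because every non-zero ideal of $R$ contains a non-zero integer. So it extends to an automorphism of $\CC$.

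Let $\beta$ consist of $\beta'$, $\infty$, and the numbers $-y/x$ and $1+y/x$ for $x,y\in\beta'$ with $x\neq0$. Comparing $(\infty,0,1,x)$ with $(\infty,0,y,xy)$ and with $(\infty,1,0,1-x)$ shows that
\[
\phi(xy)=\phi(x)\phi(y),\qquad\phi(1-x)=1-\phi(x)
\]
whenever the arguments lie in $\beta\setminus\{\infty\}$. The cases in which $x$ or $y$ is $0$ or $1$ are trivial. Injectivity gives $\phi(-1)=-1$. The identity $x+y=x(1-(-y/x))$ then shows that $\phi$ respects addition in $\beta'$.
\end{proof}

We use Torelli's theorem in its strong form: an isomorphism $H_1(S)\to H_1(S')$ of Hodge structures which preserves the intersection forms is, up to sign, induced by an isomorphism of curves. We also recall that in genus at least two an automorphism is determined by its action on $H_1$, and that a non-trivial automorphism with $m$ fixed points has trace $2-m$.

\begin{lemma}\label{lemTorelli}
Let a finite group $W$ act faithfully on a curve $B$ of genus at least two. Assume that $W$ is generated by elements of order three and non-central elements with more than four fixed points. Let $S$ be a curve, with an isometry $H_1(S)=H_1(B)$ under which $W$ preserves the Hodge structure of $S$.
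\begin{enumerate}
\item The action on homology is induced by an action of $W$ on $S$, and every $w\neq1$ has the same number of fixed points on $S$ as on $B$.
\item Let $U\leq W$ be generated by elements with fixed points. Let $S'$ be a curve of genus at least two, with an isometry $H_1(S')=H_1(B/U)$ for which the projection $H_1(S)\to H_1(S')$ is a morphism of Hodge structures. Then this projection is, up to sign, induced by the composition of $S\to S/U$ with an isomorphism $S/U\cong S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $w\in W$, one of $\pm w$ is induced by an automorphism of $S$. If $w$ has order three, then $w=(\pm w)^4$ is induced. If $w$ is non-central with more than four fixed points, then $-w\neq1$ has trace greater than two. It is not induced, so $w$ is. This gives the action, and the traces determine the numbers of fixed points.

Since $U$ is generated by elements with fixed points, $H_1(B)\to H_1(B/U)$ is onto \cite{Arm}. Its kernel is the kernel of $\sum_{u\in U}u$, and the intersection form on the quotient is $(x,y)\mapsto\sum_{u\in U}x\cdot uy$. By (1) the same description applies to $S/U$. So $H_1(S/U)$ and $H_1(S')$ are the same polarised quotient of the Hodge structure $H_1(S)$, and (2) follows from Torelli's theorem.
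\end{proof}

\begin{proof}[Proof of Proposition \ref{propRigid}]
For a finite set $\alpha\subset\PP^1$ with at least four elements, put $W_\alpha=(\ZZ/3)^\alpha/\langle(1,\dots,1)\rangle$. Let $B_\alpha\to\PP^1$ be the Galois cover with group $W_\alpha$ whose monodromy around $p\in\alpha$ is the standard generator $e_p$. It has genus at least $10$. Write $B=B_\beta$ and $W=W_\beta$. For $\alpha\subset\beta$ we have $B_\alpha=B/U_\alpha$, where $U_\alpha=\langle e_p\mid p\in\beta\setminus\alpha\rangle$.

For $j=1,2$, let $B_j$ be the normalised fibre product over $\PP^1$ of $B$ and the Galois closure of $f_j$. It is connected, because $\Sy_n$ and $W$ have no common non-trivial quotient. Its Galois group is $\Sy_n\times W$. Over $p\in\beta_j$ the inertia groups are generated by the elements $(\tau,e_p)$ with $\tau$ a transposition, so they contain both $\tau$ and $e_p$. Thus each transposition has at least $b>4$ fixed points, and each $e_p$ has a fixed point. We have
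\[
B_j/\Sy_n=B,\qquad B_j/(\Sy_{n-1}\times W)=C.
\]

The diagram has vertices for $C$, $B$, $B_1$, $B_2$, the curves $B_\alpha$ for four-element subsets $\alpha\subset\beta$, and second copies of $B$, $B_1$ and $B_2$. Its edges are:
\begin{itemize}
\item the quotient maps $B_j\to B$, $B_j\to C$ and $B\to B_\alpha$;
\item all elements of the Galois groups of $B$, $B_1$ and $B_2$, viewed as maps to the second copies;
\item for every M\"obius transformation $m$ taking a four-element subset $\alpha'\subset\beta$ to a subset $\alpha\subset\beta$, the composition of $B\to B_{\alpha'}$ with a lift $B_{\alpha'}\to B_\alpha$ of $m$. This lift conjugates $e_p$ to $e_{m(p)}$.
\end{itemize}

Consider a realisation, and let $S$, $S_1$, $S_2$, $S_\alpha$ be the curves corresponding to $B$, $B_1$, $B_2$, $B_\alpha$. The edges of the second kind, which include the identity maps, show that the Galois groups preserve the Hodge structures of $S$, $S_1$ and $S_2$. So Lemma \ref{lemTorelli} applies to these three curves.

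The group $W$ has no invariants in $H_1(S)$, so $S/W\cong\PP^1$. The non-trivial elements of $W$ with fixed points are the $e_p^{\pm1}$. The $|W|/3$ fixed points of $e_p$ form a single orbit, lying over a point $\phi(p)\in\PP^1$. Point stabilisers are cyclic, so $\phi$ is injective. We choose the coordinate so that $\phi$ fixes $0,1,\infty$.

For $m$, $\alpha$ and $\alpha'$ as above, Lemma \ref{lemTorelli}(2) gives isomorphisms $S/U_{\alpha'}\cong S_\alpha\cong S/U_\alpha$. Their composition conjugates $e_p$ to $e_{m(p)}$, since it does so on homology. It descends to a M\"obius transformation taking $\phi(p)$ to $\phi(m(p))$ for all $p\in\alpha'$. Thus $\phi$ preserves equalities of cross-ratios. By Lemma \ref{lemStaudt} it agrees on $\beta_1\cup\beta_2$ with some $\sigma\in\Aut(\CC)$.

Lemma \ref{lemTorelli}(2) also gives a $W$-equivariant isomorphism $S_j/\Sy_n\cong S$ and an isomorphism $S_j/(\Sy_{n-1}\times W)\cong S_{v_0}$. We obtain a map $S_{v_0}\to S/W=\PP^1$ of degree $n$. For $p\in\beta_j$, an element $(\tau,e_p)$ has a fixed point on $S_j$, and this point lies over $\phi(p)$. So the map is branched over each of the $b$ points of $\sigma(\beta_j)$. By the Riemann--Hurwitz formula it is simple and has no other branch points. Lemma \ref{lemTwoMaps}, applied to the conjugate of $S_{v_0}$ by $\sigma^{-1}$, gives $S_{v_0}\cong C^\sigma$.
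\end{proof}

\section{A universal class of subdirect products}\label{secGroups}

Fix $X$, and let $C$, $A$, $T$ and $d$ be given by Proposition \ref{propBN}. Take the diagram that Proposition \ref{propRigid} associates to $C$ and rename its vertex $v_0$ as $1$. Add vertices $2,\dots,d$ with $C_k=C$, each joined to $1$ by the identity map.

For every edge $e$ from $v$ to $w$, put $m_e=2g(C_w)+7$, and let $C_{e,1},\dots,C_{e,m_e}$ be copies of $C_w$. Let $I$ be the set of all vertices and all pairs $(e,l)$, and put $\G_i=\pi_1(C_i)$ for $i\in I$. Define $\Lambda\leq\bigoplus_{i\in I}H_1(C_i)$ by the conditions
\begin{align}
h_1+\dots+h_d&\in H_1(A),\label{eqnMain}\\
h_{e,1}+\dots+h_{e,m_e}&=(u_e)_*h_v+h_w\quad\text{for every edge $e$ from $v$ to $w$}.\label{eqnEdge}
\end{align}

\begin{definition}
The group $G=G_X$ is the preimage of $\Lambda$ in $\prod_{i\in I}\G_i$.
\end{definition}

The quotient by $\Lambda$ is free abelian, so $G$ is coabelian. It contains every $[\G_i,\G_i]$, so it is full. Since $d\geq3$, any two vertex coordinates can be prescribed arbitrarily in a solution of \eqref{eqnMain}. Every solution of \eqref{eqnMain} extends to an element of $\Lambda$, and for each edge it suffices to use any one of the coordinates $h_{e,l}$. In particular $G$ is subdirect.

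\begin{proof}[Proof of Theorem \ref{thmMain}(1)]
Apply Corollary \ref{corFamily} to the inclusion $T\to\Pic^d(C)$. By Proposition \ref{propBN}(1) and (2), we obtain a smooth projective variety whose fundamental group is the product of $\pi_1(X)$ with the subgroup of $\G_1\times\dots\times\G_d$ defined by \eqref{eqnMain}. Multiply it by the curves $C_v$ at the remaining vertices. The result has a morphism $\xi_v$ to $C_v$ for every vertex $v$.

Now take the edges one at a time. For an edge $e$ from $v$ to $w$, fix a point $p\in C_w$ and apply Corollary \ref{corFamily} to
\[
\lambda=\OO\big(u_e(\xi_v)+\xi_w+(m_e-2)p\big)\in\Pic^{m_e}(C_w).
\]
Line bundles of this degree are non-special and $7$-very ample. This step adds the factors $\G_{e,l}$, subject to \eqref{eqnEdge}. After the last edge we have a smooth projective variety with fundamental group $\pi_1(X)\times G$. In particular, $G$ is finitely presented.
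\end{proof}

Now let $Y$ be a compact K\"ahler manifold with $\pi_1(Y)=G$. Since $G$ is finitely presented and full, each projection $G\to\G_i$ has finitely generated kernel \cite[Theorem 4.6]{BM}. By the theorem of Siu, Beauville and Catanese (see \cite{Cat} and \cite[Section 6]{Llo1}), an epimorphism from $\pi_1(Y)$ onto a surface group with finitely generated kernel is induced by a holomorphic map with connected, non-multiple fibres onto a curve. We obtain such maps
\begin{equation}\label{eqnPencils}
Y\to S_i,\qquad\pi_1(S_i)=\G_i\qquad(i\in I).
\end{equation}

\begin{lemma}\label{lemRealise}
After possibly replacing $Y$ by its complex conjugate, the curves $S_v$ form a realisation of the diagram, and $H_1(A)$ is a sub-Hodge structure of $H_1(S_1)$.
\end{lemma}

\begin{proof}
The lattice $\Lambda$ is the image of $H_1(Y)$ in $\bigoplus_iH_1(S_i)$, so it is a sub-Hodge structure. So are its projections to sets of coordinates, and their intersections with coordinate summands. Projecting to the coordinates $1,\dots,d$ and intersecting with the first summand gives $H_1(A)$.

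For an edge $e$ from $v$ to $w$, the projection of $\Lambda$ to the coordinates $v$, $w$ and $(e,l)$, $1\leq l\leq m_e$, is defined by the single equation \eqref{eqnEdge}. Its intersection with the summands $v$ and $(e,1)$ is the graph of $(u_e)_*$. Its intersection with the summands $w$ and $(e,1)$ is the graph of the identity. Both maps are therefore morphisms of Hodge structures. It follows that $(u_e)_*:H_1(S_v)\to H_1(S_w)$ is one.

The intersection forms of $S_v$ and $C_v$ agree up to a sign. The map $u_e^*$ on $H^1$ multiplies the cup product forms of the curves $C_w$ and $C_v$ by $\deg u_e>0$, and it takes holomorphic forms on $S_w$ to holomorphic forms on $S_v$. By Riemann's bilinear relations the signs at $v$ and $w$ are equal. The graph is connected, so all signs are equal. Conjugating $Y$ reverses them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}(2)]
Complex conjugation belongs to $\Aut(\CC)$, so we may assume that the conclusion of Lemma \ref{lemRealise} holds for $Y$ itself. By Proposition \ref{propRigid} we can identify $S_1$ with some $C^\sigma$. The lattice $H_1(A)\subset H_1(S_1)$ defines an abelian subvariety of $J(C^\sigma)$. Its dimension and degree are determined by the lattice and the intersection form, so they are those of $A$. By Proposition \ref{propBN}(4), this subvariety is $A^\sigma$.

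For $1\leq k\leq d$, the identity is an isomorphism of polarised Hodge structures from $H_1(S_k)$ to $H_1(S_1)$. By Torelli's theorem there is an isomorphism $S_k\to S_1$ inducing a sign $\varepsilon_k=\pm1$ on homology. Composing it with \eqref{eqnPencils} gives a holomorphic map $x_k:Y\to C^\sigma$, which sends a class with image $h\in\Lambda$ to $\varepsilon_kh_k$. The maps $x_k$ are non-constant and pairwise distinct, because any two of the coordinates $h_k$ are independent on $\Lambda$.

Let $\omega$ be a holomorphic one-form on $C^\sigma$ which vanishes on $A^\sigma$. By \eqref{eqnMain}, all periods of $\sum_k\varepsilon_kx_k^*\omega$ are zero. Hence
\[
\sum_{k=1}^d\varepsilon_k\,x_k^*\omega=0.
\]
For a general point $y\in Y$ and a general tangent vector $v$ at $y$, the points $x_k(y)$ are distinct and the vectors $\varepsilon_k\,dx_k(v)$ are non-zero. Proposition \ref{propBN}(3) shows that the holomorphic map
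\[
s:Y\to\Pic^d(C^\sigma),\qquad s(y)=\OO\big(x_1(y)+\dots+x_d(y)\big),
\]
sends general points, and therefore all points, into $T^\sigma$.

It remains to show that $s(Y)=T^\sigma$. Since $T^\sigma$ lies in a translate $A'$ of $A^\sigma$, we have $\sum_k\varepsilon_kh_k\in H_1(A)$ for all $h\in\Lambda$. Take $h_k=-h_l\notin H_1(A)$, with the other coordinates among $h_1,\dots,h_d$ equal to zero. As $H_1(A)$ is primitive, we get $\varepsilon_k=\varepsilon_l$. Thus $s_*h=\pm(h_1+\dots+h_d)$.

Let $a,a'\in H_1(A)$. There is an element of $G$ supported on the coordinates $1$ and $(e,1)$ which maps to $a$, and an element supported on the coordinates $2$ and $(e,2)$ which maps to $a'$. These elements commute. They define a map from a two-torus to $Y$ whose class maps to $a\wedge a'\in H_2(A')$. So $H_2(Y)\to H_2(A')$ is onto, and non-zero holomorphic two-forms on $A'$ have non-zero pull-back to $Y$. Hence $s(Y)$ has dimension two and equals $T^\sigma$. Composing with $T^\sigma\to X^\sigma$ completes the proof.
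\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{thmMain}]
Smoothness and embeddedness of a complete intersection can be tested by elimination theory. So we find $T\subset X\times A$ by enumeration, and Proposition \ref{propBN}(1) then holds automatically.

Next we enumerate curves $C$ over $\Qb$ of genus greater than $10$, together with an embedding $A\to J(C)$ and a line bundle $L$ on $C$, and regard $T$ as a subvariety of $L+A$. For given data, each of the conditions (2)--(4) of Proposition \ref{propBN} is a first order statement about bounded families of complex varieties, with algebraic coefficients. It can be decided by quantifier elimination. The proof of the proposition shows that the enumeration terminates.

The conclusion of Lemma \ref{lemTwoMaps} is also a first order statement, so $f_1$ and $f_2$ are found in the same way. The set $\beta$ and the diagram are then explicit. Finally, the maps $(u_e)_*$ and the lattice $H_1(A)$ can be computed from semialgebraic triangulations. They determine \eqref{eqnMain} and \eqref{eqnEdge}.
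\end{proof}

\section{Consequences for Delzant and Gromov's question}\label{secCons}

The group $G_X$ has many quotients, so Theorem \ref{thmMain}(2) does not restrict $\pi_1(X)$ for purely algebraic reasons. The restriction comes from the fact that the map to $X^\sigma$ is holomorphic.

\begin{lemma}\label{lemDominate}
Let $Y$ be a compact K\"ahler manifold with $\pi_1(Y)=G_X$, and let $f:Y\to M$ be a surjective holomorphic map onto a smooth projective surface. Then $\pi_1(M)$ is finite or has a finite index subgroup with infinite abelianisation.
\end{lemma}

\begin{proof}
The image of $f_*$ has finite index. Replacing $M$ by a finite cover, we may assume that $f_*$ maps $G=G_X$ onto $P=\pi_1(M)$. Let $N_i$ be the kernel of $G\to\G_i$.

Suppose first that every $f_*(N_i)$ has finite index, and let $P_0$ be the intersection of these subgroups. The subgroup $[\G_i,\G_i]\leq G$ commutes with $N_i$, and $[G,G]\leq\prod_i[\G_i,\G_i]$. Hence $[P,P]$ centralises $P_0$, and $P_0$ is nilpotent. A finitely generated nilpotent group is finite or has infinite abelianisation.

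Otherwise $Q=P/f_*(N_i)$ is infinite for some $i$. The general fibres of $Y\to S_i$ have fundamental groups mapping into $N_i$. Their images cover $M$ and have positive dimension. The normalisation of such an image has a fundamental group with finite image in $Q$, because it is dominated by the fibre. In particular these images are curves.

By Campana \cite{Cam} and Koll\'ar \cite{Kol}, there is an almost holomorphic map $M\dashrightarrow B$ with connected fibres which contracts a subvariety through a very general point if and only if the fundamental group of its normalisation has finite image in $Q$. By the above, $B$ is a curve, so the map is a morphism. The group $P$ maps onto the orbifold fundamental group of $B$, and the kernel is the image of the fundamental group of a general fibre. This kernel has finite image in $Q$, so the orbifold group is infinite. It therefore has a finite index subgroup with infinite abelianisation, and so does $P$.
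\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFinite}]
If $\pi_1(X)$ is finite, then $G_X$ has finite index in the projective group $G_X\times\pi_1(X)$, and so is projective. Since $X$ is defined over $\QQ$, all its Galois conjugates are isomorphic to $X$. The second assertion now follows from Theorem \ref{thmMain}(2) and Lemma \ref{lemDominate}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corDecide}]
We may assume that the given variety is geometrically connected. Multiplying by $\PP^2$ and taking smooth hyperplane sections over $\QQ$, we replace it by a surface $X$ with the same fundamental group. We compute $G_X$, and a finite presentation of $\pi_1(X)$ from a triangulation.

If $G_X$ is not K\"ahler, then $X$ is not simply connected. If it is K\"ahler, then by Theorem \ref{thmFinite} the group $\pi_1(X)$ is trivial or has a non-trivial finite quotient. We search simultaneously for a derivation of triviality and for such a quotient. One of the two searches terminates.
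\end{proof}

\begin{proof}[Proof of Corollary \ref{corInvisible}]
By \cite[Theorem 1]{HW}, there is a smooth complex projective surface whose fundamental group is infinite and has trivial profinite completion. Spreading out and specialising gives a diffeomorphic surface $X_0$ defined over a number field. Let $X$ be a smooth complete intersection surface over $\QQ$ in its Weil restriction to $\QQ$.

The group $P=\pi_1(X)$ is the product of the fundamental groups of finitely many conjugates of $X_0$, including $X_0$ itself. So it is infinite. It has no non-trivial finite quotient, because the \'etale fundamental group is invariant under conjugation. By Theorem \ref{thmFinite} the group $G=G_X$ is not K\"ahler, while $G\times P$ is projective by Theorem \ref{thmMain}(1). Finitely generated linear groups are residually finite, so every finite-dimensional linear representation of $P$ is trivial. This proves the last assertion.
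\end{proof}

\end{document}
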